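\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}

\title[The Lindsey--Trevi\~no ergodicity criterion]
{An elementary proof of the Lindsey--Trevi\~no ergodicity criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lindsey and Trevi\~no showed that the vertical flow on a flat surface built from a bi-infinite Bratteli diagram is ergodic when a certain series diverges. We give a short, self-contained proof which uses one identity between finite sums of squares and the Cauchy--Schwarz inequality. The proof needs fewer hypotheses than the original, and it shows in addition that the diagram is uniquely ergodic.
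\end{abstract}

\maketitle

\section{Introduction}

In \cite{LT}, Lindsey and Trevi\~no associate a flat surface of area one, usually of infinite genus, to a weighted and ordered bi-infinite Bratteli diagram. This paper concerns their main theorem, the ergodicity criterion \cite[Theorem 8.4]{LT}. Its hypotheses are combinatorial, but its proof passes through complex analysis on the surface. Our aim is to prove it on the diagram itself.

\subsection{Statement of results}
The vertices at level $k$ of a diagram describe a decomposition of the surface into rectangles. After renormalization, the quality of this decomposition is measured by the number of rectangles, the lengths of their sides, and the width of the ``tunnels'' which connect them.

\medskip
\noindent\textbf{Informal statement of Theorem \ref{thm:main}.}
\emph{Suppose these quantities deteriorate slowly enough that the Lindsey--Trevi\~no series \eqref{eq:series} diverges. Then the positive half of the diagram carries exactly one tail-invariant probability measure. In particular, its adic transformations are ergodic, and so is the vertical flow on the surface.}
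\medskip

The last sentence is the theorem of \cite{LT}. Its authors expected that unique ergodicity would follow under further assumptions. For the tail equivalence relation none are needed, and several of the original assumptions can be dropped (Remark \ref{rem:compare}). We keep their standing convention that the renormalization times are uniformly separated; the criterion is false without it (Remark \ref{rem:spacing}).

The proof compares two invariant measures by means of a function $f$ on the vertices, which records the share of mass belonging to the first one. A weighted sum of $f^2$ over level $k$ increases with $k$ and never exceeds $1$. If $f$ is not constant, every late tunnel forces this sum to grow by a definite amount, and therefore the series converges.

\subsection{Related work}
The proof in \cite{LT} identifies the shift on diagrams with a Teichm\"uller deformation, constructs subsurfaces and connecting curves which stay away from the singularities, and then applies Trevi\~no's integral criterion \cite[Theorem 2]{Tr14}. That criterion contains the main difficulty. Its proof, inspired by Forni \cite{Fo}, splits an invariant function using the Cauchy--Riemann operators of the deformed surfaces and follows the norm of the meromorphic part, which is monotone and bounded. We use none of these results, but the strategy of playing a bounded monotone quantity against a divergent sum is the same. We know of no earlier proof of the criterion which avoids \cite{Tr14}.

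Our tools are familiar in other settings. The identity \eqref{eq:identity} is the orthogonality of martingale increments, written out in coordinates. The asymptotic study of general nonhomogeneous finite Markov chains goes back to Kolmogorov and Blackwell \cite{Bl}; see \cite{So}. The closest method we know is the time-varying quadratic Lyapunov function of Touri and Nedi\'c \cite{TN} for products of stochastic matrices of fixed size. Bounding the change of such a function by connectivity and Cauchy--Schwarz is standard for averaging algorithms \cite{NOOT}. Combining two invariant measures in order to pass from ergodicity to unique ergodicity is also a known device; compare the proof of \cite[Theorem 3]{Tr14}, where the upgrade is credited to Chaika. Our contribution is to see that these tools suffice here, and to control the overlap of tunnels of unbounded length.

A criterion for unique ergodicity under a recurrence hypothesis on the shifted diagrams is proved in \cite{Tr18}, again through flat surfaces. Other criteria \cite{Fi,FFT,BKMS,BKK,FS} rest on the contraction of cones or simplices by products of incidence matrices. A single tunnel need not give such a contraction, because two vertices connected through it may have no common descendant in it.

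\subsection{Questions}
\begin{itemize}
\item Is condition \eqref{eq:bounded} still sufficient when the tunnels have unbounded length?
\item Can a similar argument prove \cite[Theorem 2]{Tr14} for surfaces which are not presented by a diagram?
\end{itemize}

\subsection{Organization}
In \S\ref{sec:example} we illustrate the argument on a diagram with two vertices per level. Notation is fixed in \S\ref{sec:brat}, and \S\ref{sec:dict} translates ergodicity into a statement about measures on paths. In \S\ref{sec:erg} we state the criterion, discuss two examples, and give the proof. The proof itself is in \S\ref{subsec:proof}.

\section{Example: Two coupled odometers}
\label{sec:example}

Let $n_1,n_2,\dots$ be positive integers. Consider the diagram with a left and a right vertex on each level, in which a vertex of level $k$ receives $n_k$ edges from the vertex of level $k-1$ on its own side and one edge from the other side. Put $H_k=\prod_{i=1}^k(n_i+1)$. There are $2H_k$ paths from level $0$ to level $k$. Let $\mu$ be the measure on infinite paths which makes all of them equally likely as initial segments. The following dichotomy is known; see \cite{FFT}.

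Suppose that $\sum 1/n_k<\infty$. A path changes sides at step $k$ with probability $1/(n_k+1)$, so by the Borel--Cantelli lemma almost every path eventually stays on one side. The paths which end up on the left form a tail-invariant set, of measure $1/2$ by symmetry. Thus $\mu$ is not ergodic.

Suppose that $\sum 1/n_k=\infty$, and let $\nu$ be a tail-invariant probability measure. For the cylinder $[p]$ of a path ending at $v$, put $f(v)=\mu[p]/(\mu[p]+\nu[p])$. Let $Q_k$ be the mean of the two values of $f$ on level $k$, and $\omega_k$ the distance between them. The computation in \S\ref{subsec:proof} shows that $\omega_k$ is nondecreasing and that
\[
Q_k-Q_{k-1}\geq \frac{\omega_{k-1}^2}{2(n_k+1)}.
\]
Since $0\leq Q_k\leq 1$, all the $\omega_k$ vanish, and $\nu=\mu$.

\section{Bratteli diagrams}
\label{sec:brat}

\subsection{Widths and heights}
A \emph{bi-infinite Bratteli diagram} $\B$ is a directed graph whose vertices are divided into finite nonempty levels $\V_k$, $k\in\mathbb{Z}$. Every edge $e$ goes from a source $s(e)$ in some $\V_{k-1}$ to a range $r(e)$ in $\V_k$. Each vertex emits, and receives, a finite nonzero number of edges.

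\begin{definition}
A \emph{weighting} of $\B$ gives each vertex a \emph{width} $\ell_v>0$ and a \emph{height} $h_v>0$, such that
\begin{equation}
\label{eq:weights}
\ell_v=\sum_{s(e)=v}\ell_{r(e)},\qquad h_v=\sum_{r(e)=v}h_{s(e)},
\end{equation}
and $\sum_{v\in\V_0}\ell_v=\sum_{v\in\V_0}h_v\ell_v=1$. A \emph{diagram} is a weighted bi-infinite Bratteli diagram with linear orders on $\V_0$ and on each of the sets $r^{-1}(v)$ and $s^{-1}(v)$.
\end{definition}

The weight functions $w^\pm$ of \cite{LT} give such a weighting: take $\ell_v=w^+(v)$ on the levels $k\geq0$, take $h_v=w^-(v)$ on the levels $k\leq0$, and define the remaining values by \eqref{eq:weights}.

Let $N(u,z)$ be the number of directed paths from $u$ to $z$, with $N(u,u)=1$. Iterating \eqref{eq:weights} gives, for $i\leq j$,
\begin{equation}
\label{eq:iterate}
\ell_u=\sum_{z\in\V_j}N(u,z)\ell_z\quad(u\in\V_i),\qquad
h_z=\sum_{u\in\V_i}h_uN(u,z)\quad(z\in\V_j).
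\end{equation}
Summing $N(u,z)h_u\ell_z$ in the two possible orders, we find that
\begin{equation}
\label{eq:area}
\sum_{v\in\V_j}h_v\ell_v=1\qquad\text{for all }j\in\mathbb{Z}.
\end{equation}

\subsection{Renormalization}
The \emph{renormalization times}, and the renormalized sides of a vertex $v\in\V_k$, are
\[
t_k=-\log\sum_{u\in\V_k}\ell_u,\qquad
\bar\ell_v=e^{t_k}\ell_v,\qquad \bar h_v=e^{-t_k}h_v .
\]
The sequence $(t_k)_{k\in\mathbb{Z}}$ is nondecreasing, by \eqref{eq:weights} and because every vertex receives an edge. We assume throughout that
\begin{equation}
\label{eq:spacing}
c:=\inf_{k\geq1}(t_{k+1}-t_k)>0.
\end{equation}
This convention is adopted in \cite[\S6.3]{LT} and is used in the proof of the criterion in \cite[\S8.3]{LT}.

\subsection{Paths and measures}
Let $X$ be the space of infinite directed paths starting in $\V_0$. For a finite path $p$ starting in $\V_0$, write $r(p)$ for its last vertex and $[p]\subset X$ for the set of its continuations. A finite Borel measure $\nu$ on $X$ is \emph{tail-invariant} if $\nu[p]$ depends only on $r(p)$. The widths define a tail-invariant probability measure $\mu$ by $\mu[p]=\ell_{r(p)}$.

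The paths from $\V_0$ to a given vertex are linearly ordered by comparing the last edges at which they differ. The \emph{adic transformation} $T$ is defined by $T(px)=p'x$ whenever $p'$ is the successor of $p$. Thus $T$ maps $[p]$ bijectively onto $[p']$, preserving $\mu$. Exactly one maximal and one minimal path end at each vertex of $\V_k$, so the sets where $T$ and $T^{-1}$ are undefined each have measure at most $e^{-t_k}$ for every $k\geq1$. By \eqref{eq:spacing}, they are null.

\section{The dictionary}
\label{sec:dict}

We recall how a diagram defines a surface $S$ \cite[\S6.1]{LT}. Divide $[0,1]$ into intervals $J_v$ of length $\ell_v$, $v\in\V_0$. Inductively divide $J_p$ into intervals $J_{pe}$ of length $\ell_{r(e)}$, following the order on the edges $e$ which leave $r(p)$. Translating each $J_p$ onto $J_{p'}$, where $p'$ is the successor of $p$, defines an interval exchange $T^+$. Take the rectangles $J_v\times[0,h_v]$, $v\in\V_0$, and glue the top point over $x$ to the bottom point over $T^+(x)$. The vertical sides are glued in the same way using the negative half of the diagram, and the singular points are removed.

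The vertical sides have zero area. Up to null sets, the vertical flow on $S$ is therefore the special flow over $T^+$ whose roof equals $h_v$ on $J_v$. The intervals $J_p$ of level $k$ have length at most $e^{-t_k}\to0$. Hence sending a path to the point determined by its nested intervals is an isomorphism mod $0$ from $(X,\mu,T)$ to $([0,1],\mathrm{Leb},T^+)$.

\begin{lemma}
\label{lem:dict}
Suppose that every tail-invariant measure $\nu\leq\mu$ is a multiple of $\mu$. Then $T$ is ergodic for $\mu$, and the vertical flow on $S$ is ergodic for Lebesgue measure.
\end{lemma}

\begin{proof}
Let $A\subset X$ be $T$-invariant mod $0$. Then $\mu(A\cap[p])=\mu(A\cap[p'])$ whenever $p'$ is the successor of $p$, so the restriction $\mu|_A$ is tail-invariant. Hence $\mu|_A=\mu(A)\mu$, and evaluating on $A$ gives $\mu(A)\in\{0,1\}$.

By Fubini's theorem, an invariant set of the special flow agrees mod $0$ with the union of the vertical segments over a $T^+$-invariant subset of $[0,1]$. That subset is null or conull.
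\end{proof}

\section{Ergodicity}
\label{sec:erg}

\subsection{The criterion}

\begin{definition}
Let $a\leq k<b$ be integers. Form a bipartite graph by declaring $v\in\V_k$ adjacent to $z\in(\V_a\cup\V_b)\setminus\V_k$ when $\B$ has a directed path from one of them to the other. The pair $(a,b)$ is a \emph{tunnel at level $k$} if all of $\V_k$ lies in one connected component of this graph.
\end{definition}

\begin{theorem}
\label{thm:main}
Consider a diagram satisfying \eqref{eq:spacing}. For each $k\geq1$, let $(a_k,b_k)$ be a tunnel at level $k$, and let
\begin{gather*}
0<\varepsilon_k\leq\frac12\min_{v\in\V_k}\min\{\bar h_v,\bar\ell_v\},
\qquad \sigma_k=1+\sum_{v\in\V_k}\bar h_v,\\
\delta_k=\frac12\min\Big\{e^{t_k}\min_{z\in\V_{b_k}}\ell_z,\ \ e^{-t_k}\min_{z\in\V_{a_k}}h_z\Big\},
\end{gather*}
where the second entry in $\delta_k$ is omitted if $a_k=k$. Suppose that
\begin{equation}
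\label{eq:series}
\sum_{k\geq1}\Big(\varepsilon_k^{-2}\sigma_k+\frac{|\V_k|-1}{\delta_k}\Big)^{-2}=\infty .
\end{equation}
Then $\mu$ is the only tail-invariant probability measure on $X$. For every choice of the orders, the adic transformation is ergodic for $\mu$ and the vertical flow on $S$ is ergodic for Lebesgue measure.

If $b_k-a_k$ is bounded, the same conclusions hold with \eqref{eq:series} replaced by
\begin{equation}
\label{eq:bounded}
\sum_{k\geq1}\frac{\varepsilon_k\delta_k}{|\V_k|}=\infty .
\end{equation}
\end{theorem}

\begin{remark}
\label{rem:compare}
Let $\Delta^\pm(k)$ be the tunneling distances of \cite[\S8.1]{LT}. They are described there both by chains of paths and by the positivity of certain matrix products. With either description, $(k-\Delta^-(k),\,k+\Delta^+(k))$ is a tunnel, and this choice gives \cite[Theorem 8.4]{LT}. (The second entry of $\delta_k$ is written there in the notation of the shifted diagram. We take it at level $k-\Delta^-(k)$, as the proof in \cite{LT} does.) The choice $a_k=k$ gives the one-sided variant in \cite[Remark 8.6]{LT}.

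The original statement also restricts the minimal and periodic components, and asks that for every $\eta>0$ the series diverge for some sequence with $2\varepsilon_k\sigma_k\leq\eta$. We need neither requirement.
\end{remark}

\begin{remark}
\label{rem:spacing}
The convention \eqref{eq:spacing} cannot be removed, here or in \cite{LT}. Take the non-ergodic diagram of \S\ref{sec:example} with $n_k=2^k$, heights $H_k$ and widths $1/(2H_k)$. Extend it to the negative levels with $n_k=1$ and $H_k=2^k$ for $k\leq0$. Now replace each level $k\geq1$ by $4^k$ copies of itself, joined by identity matrices. This changes neither $(X,\mu)$ nor the tail relation, which is minimal and has no finite classes.

On each copy of level $k$ we have $\bar\ell_v=\frac12$, $\bar h_v=1$ and $\sigma=3$, so $\varepsilon=\min\{\frac14,\frac\eta6\}$ is admissible. A tunnel need only reach the nearest copies of levels $k\pm1$, so $\delta\geq 1/(4(n_{k+1}+1))\geq2^{-k-4}$. The copies of level $k$ thus contribute at least $4^k(3\varepsilon^{-2}+2^{k+4})^{-2}$ to \eqref{eq:series}, and the series diverges for every $\eta$.
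\end{remark}

\subsection{Applications}

\subsubsection{The symmetric diagrams}
Suppose that each level $k\geq1$ has $p\geq2$ vertices of equal width and equal height. Suppose that the incidence matrix between levels $k$ and $k+1$ has $n_k\geq1$ on the diagonal and $1$ elsewhere. In \cite[Theorem 8.11]{LT}, ergodicity is obtained from $\sum n_k^{-2}=\infty$, and the optimality of the exponent is left open for $p>2$. Condition \eqref{eq:bounded} gives the sharp answer. The sufficiency can also be obtained from the contraction criteria of \cite{BKMS}.

\begin{corollary}
For these diagrams, $\mu$ is ergodic if and only if $\sum 1/n_k=\infty$.
\end{corollary}

\begin{proof}
Here $t_{k+1}-t_k=\log(n_k+p-1)\geq\log2$, $\bar\ell_v=1/p$ and $\bar h_v=1$. Take $\varepsilon_k=1/(2p)$ and the tunnel $(k,k+1)$, for which $\delta_k=1/(2p(n_k+p-1))$. Then \eqref{eq:bounded} is equivalent to $\sum1/n_k=\infty$. If the sum converges, the Borel--Cantelli argument of \S\ref{sec:example} gives an invariant set of measure $1/p$.
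\end{proof}

\subsubsection{Chacon's diagram}
The diagram of Chacon's transformation is listed among the applications in \cite[\S8.2.4]{LT}, and it carries a second, atomic, tail-invariant measure. This does not contradict Theorem \ref{thm:main}, because that diagram does not satisfy \eqref{eq:series}. Its level $k$ has a tower vertex of width $2\cdot3^{-k-1}$ and a spacer vertex of width $3^{-k-1}$. Three edges go from tower to tower, one from spacer to tower, and one from spacer to spacer. The spacer vertex has constant height, which forces $\varepsilon_k=O(3^{-k})$.

Its ergodicity follows directly from Lemma \ref{lem:dict}. For a tail-invariant $\nu\leq\mu$, the ratio $\nu[p]/\mu[p]$ at the tower vertex does not depend on $k$. Its difference from the ratio at the spacer vertex triples at each level and is bounded by $1$, so it is zero.

\subsection{Proof of Theorem \ref{thm:main}}
\label{subsec:proof}

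By Lemma \ref{lem:dict}, it suffices to show that every finite tail-invariant measure $\nu$ is a multiple of $\mu$.

\begin{proof}
For $v$ in a level $k\geq0$, let $\ell'_v=\nu[p]$, where $p$ is any path from $\V_0$ to $v$. These numbers satisfy the first relation in \eqref{eq:weights}, and we use that relation to extend them to the negative levels. Put
\[
m_v=\ell_v+\ell'_v\geq\ell_v,\qquad f(v)=\ell_v/m_v\in(0,1].
\]
For $i\leq j$ and $u\in\V_i$ we have, as in \eqref{eq:iterate},
\begin{equation}
\label{eq:mean}
m_u=\sum_{z\in\V_j}N(u,z)m_z,\qquad
m_uf(u)=\sum_{z\in\V_j}N(u,z)m_zf(z).
\end{equation}
So $f(u)$ is an average of the values of $f$ on any later level. Consequently the oscillation $\max_{\V_k}f-\min_{\V_k}f$ is nondecreasing in $k$. If it is always zero, then $f$ is constant by \eqref{eq:mean}, and $\nu$ is a multiple of $\mu$. Suppose instead that it is at least some $\omega>0$ for all $k\geq k_0\geq1$. In particular $|\V_k|\geq2$ for these $k$. We will show that the series in the hypothesis converges.

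\medskip
\noindent\emph{Step 1: a bounded monotone quantity.} Let
\[
Q_j=\sum_{v\in\V_j}h_vm_vf(v)^2=\sum_{v\in\V_j}h_v\ell_vf(v).
\]
By \eqref{eq:area}, $0\leq Q_j\leq1$. For $i\leq j$,
\begin{equation}
\label{eq:identity}
Q_j-Q_i=\sum_{u\in\V_i}\sum_{z\in\V_j}N(u,z)\,h_um_z\,\big(f(z)-f(u)\big)^2 .
\end{equation}
Indeed, expand the square. The terms with $f(z)^2$ sum to $Q_j$ by \eqref{eq:iterate}. By \eqref{eq:mean}, the terms with $f(u)^2$ sum to $Q_i$ and the cross terms sum to $-2Q_i$. In particular, $Q_j$ is nondecreasing.

\medskip
\noindent\emph{Step 2: growth across a tunnel.} Fix $k\geq k_0$. In the bipartite graph of the tunnel $(a_k,b_k)$, choose a simple path between two vertices of $\V_k$ at which the values of $f$ differ by at least $\omega$. Every second vertex of the path lies in $\V_k$, so it has at most $2(|\V_k|-1)$ edges. By the Cauchy--Schwarz inequality, the squared increments of $f$ along it sum to at least $\omega^2/(2(|\V_k|-1))$.

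Let $\{v,z\}$ be an edge of the path, with $v\in\V_k$. If $z\in\V_{b_k}$, its squared increment appears in the expression \eqref{eq:identity} for $Q_{b_k}-Q_k$, with coefficient at least
\[
h_v\ell_z=\bar h_v\cdot e^{t_k}\ell_z\geq4\varepsilon_k\delta_k .
\]
If $z\in\V_{a_k}$, it appears in the expression for $Q_k-Q_{a_k}$, with coefficient at least $h_z\ell_v=e^{-t_k}h_z\cdot\bar\ell_v\geq4\varepsilon_k\delta_k$. Distinct edges give distinct terms, so
\begin{equation}
\label{eq:growth}
Q_{b_k}-Q_{a_k}\geq2\omega^2\,\frac{\varepsilon_k\delta_k}{|\V_k|-1}.
\end{equation}

If $b_k-a_k$ is bounded, each integer lies in a bounded number of the intervals $(a_k,b_k]$. The left sides of \eqref{eq:growth} then have finite sum, which contradicts \eqref{eq:bounded}. This proves the last assertion of the theorem.

\medskip
\noindent\emph{Step 3: long tunnels are narrow.} In general, we claim that
\begin{equation}
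\label{eq:narrow}
\delta_k\leq e^{-|t_j-t_k|}\qquad\text{whenever }a_k<j\leq b_k .
\end{equation}
If $j>k$, this holds because every width on level $b_k$ is at most $e^{-t_{b_k}}\leq e^{-t_j}$. If $j\leq k$, then $a_k<k$, and it holds because, by \eqref{eq:area}, some height on level $a_k$ is at most $e^{t_{a_k}}\leq e^{t_j}$.

The times $t_k$, $k\geq1$, are at least $c$ apart. Hence $\sum_{k\geq1}e^{-|t-t_k|/2}\leq C$ for every real $t$, where $C=2/(1-e^{-c/2})$. Exchanging sums of nonnegative terms and using \eqref{eq:narrow}, we get
\begin{equation}
\label{eq:total}
\sum_{k\geq1}\sqrt{\delta_k}\,(Q_{b_k}-Q_{a_k})
=\sum_{j\in\mathbb{Z}}(Q_j-Q_{j-1})\sum_{k:\,a_k<j\leq b_k}\sqrt{\delta_k}\ \leq\ C .
\end{equation}

Finally, let $D_k=\varepsilon_k^{-2}\sigma_k+(|\V_k|-1)/\delta_k$. For $k\geq k_0$ we have $D_k\geq\varepsilon_k^{-2}$ and $D_k\geq(|\V_k|-1)/\delta_k\geq1/\delta_k$. Together with \eqref{eq:growth}, this gives
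\[
D_k^{-2}=D_k^{-1/2}D_k^{-1/2}D_k^{-1}
\leq\varepsilon_k\cdot\sqrt{\delta_k}\cdot\frac{\delta_k}{|\V_k|-1}
\leq\frac{\sqrt{\delta_k}\,(Q_{b_k}-Q_{a_k})}{2\omega^2}.
\]
By \eqref{eq:total}, $\sum_{k\geq k_0}D_k^{-2}\leq C/(2\omega^2)$, which contradicts \eqref{eq:series}.
\end{proof}

\end{document}
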